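\documentclass{amsart}
\usepackage{amsmath,amssymb,cmll}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exa}[prop]{Example}

\newcommand{\FL}{\mathbf{FL}}
\newcommand{\Cy}{\mathbf{Cy}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rlz}[1]{\|#1\|}
\newcommand{\To}{\Rightarrow}
\newcommand{\bs}{\backslash}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Pinf}{P_\infty}
\newcommand{\crs}{\operatorname{cr}}

\begin{document}

\title{Separating Frege from Extended Frege in Basic Substructural Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An extended Frege system is a Frege system in which formulas may be abbreviated by new atoms. Whether abbreviations shorten proofs more than polynomially is a basic question of proof complexity, and it can be asked for any propositional logic.

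We answer it, unconditionally, for every basic substructural logic that lacks weakening or lacks contraction. Without exchange the gap is exponential. This covers the full Lambek calculus and multiplicative-additive cyclic linear logic, also with weakening or with contraction. With exchange, we give sequents that have polynomial-size extended Frege proofs and whose shortest Frege proofs have size $N^{\Theta(\log N)}$. This covers multiplicative-additive linear logic, its affine version, and relevant logic without distribution.

The proofs use a realizability interpretation whose realizers are strings, generated by a context-free grammar read off from the given proof.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Frege systems} and \emph{extended Frege systems} were introduced by Cook and Reckhow \cite{CR} to study the lengths of propositional proofs. A Frege system is a Hilbert-style calculus or, equivalently, a sequent calculus with cut. An extended Frege system may also introduce new atoms as abbreviations, so its lines are in effect circuits. Extended Frege is expected to be the stronger system, but for classical logic no superpolynomial gap has been proved, and even candidate tautologies are hard to find \cite{BBP}.

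More is known for non-classical logics. Hrube\v{s} \cite{Hr} proved exponential lower bounds for intuitionistic and modal logics. Je\v{r}\'abek \cite{Je09} separated extended Frege from substitution Frege for logics of infinite branching. Jalali \cite{Ja} carried the lower bounds over to the full Lambek calculus $\FL$ and many of its extensions. Recently, Akbar Tabatabai and Jalali \cite{ATJ} proved exponential lower bounds for classical linear and affine logic, and Akbar Tabatabai \cite{AT} separated the extended Frege systems of different substructural logics from each other.

These results do not separate Frege from extended Frege within one logic, and to our knowledge no such separation has been published for any basic substructural logic. In this paper we prove one for all of these logics in which weakening and contraction are not both present. Table~\ref{tab} lists the results. The upper bounds hold in $\FL$, and the lower bounds hold for dag-like proofs with arbitrary cut formulas.

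\begin{table}[h]
\caption{Summary of the separations. The sequents and their extended Frege proofs have size polynomial in $n$ and $N$ respectively.}
\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
Logics & Size of Frege proofs & Propositions\\ \hline\hline
$\FL$, $\FL_w$, $\FL_c$, and cyclic $\mathbf{MALL}$ & $2^{\Omega(\sqrt n)}$ & \ref{upper1}, \ref{lower1}\\
(also with weakening or with contraction) & & \\ \hline
$\FL_e$, $\FL_{ew}$, $\FL_{ec}$, and $\mathbf{MALL}$ & $N^{\Theta(\log N)}$ & \ref{upper2}, \ref{lower2}\\
(also with weakening or with contraction) & & \\ \hline
\end{tabular}
\end{table}

In Section~\ref{secback} we fix the calculi and recall two results on monotone formulas.

In Section~\ref{secgram} we introduce our sequents. They have the form $X_1,\dots,X_N\To\alpha\oplus\beta$, where each $X_i$ is a disjunction of ``letters.'' They say that every word is either good, in which case it yields $\alpha$, or contains two conflicting letters, in which case it yields $\beta$. By realizability, we show that any proof of such a sequent contains a context-free grammar for the good words. Its nonterminals are formulas of the proof.

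This is not yet a separation, since our good words do have small grammars. We must show that some nonterminal is a large \emph{formula}. Nor is it enough to ask which words a formula describes, because a small formula with $\with$ can describe a complicated set of words. We therefore use both roles of a nonterminal: it follows from one part of a word, and it suffices to derive $\alpha$ from the other part. We show that this two-sided property passes to subformulas.

In Section~\ref{secsep} we follow it down to the atoms. Without exchange, the good words are palindromes, and the descent turns a Frege proof into a monotone formula equivalent to a given monotone circuit. With exchange, the good words are paths, and the descent shows that each leaf of a formula serves only an $N^{-\Omega(\log N)}$ fraction of them.

Sections~\ref{secrel} and~\ref{seccon} discuss related work and the problems that remain.

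\section{Background}\label{secback}

\subsection{Substructural logics and sequent calculi}

We use the notation of linear logic. Formulas are built from literals $p,p^\perp$ and constants $1,\bot,0,\top$ by $\otimes,\parr,\oplus,\with$. Negation is the involution with
\[
1^\perp=\bot,\quad 0^\perp=\top,\quad (A\otimes B)^\perp=B^\perp\parr A^\perp,\quad (A\oplus B)^\perp=A^\perp\with B^\perp .
\]
We put $A\bs B:=A^\perp\parr B$ and $B/A:=B\parr A^\perp$. The size $|A|$ is the number of nodes of the tree of $A$, whose leaves are literals and constants.

A \emph{sequent} $\seq{\Gamma}$ is a finite sequence of formulas, read as ``$\Gamma$ is contradictory.'' We write $\Gamma\To B$ for $\seq{\Gamma,B^\perp}$.

\begin{defi}
The calculus $\Cy$ has the following rules.
\begin{gather*}
\frac{}{\seq{A,A^\perp}}\,(\mathrm{id})\qquad
\frac{\seq{\Gamma,\Delta}}{\seq{\Delta,\Gamma}}\,(\mathrm{rot})\qquad
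\frac{\seq{\Gamma,A^\perp}\quad\seq{A,\Delta}}{\seq{\Gamma,\Delta}}\,(\mathrm{cut})\\[3pt]
\frac{\seq{A,B,\Gamma}}{\seq{A\otimes B,\Gamma}}\,(\otimes)\qquad
\frac{\seq{\Gamma,A}\quad\seq{B,\Delta}}{\seq{\Gamma,A\parr B,\Delta}}\,(\parr)\qquad
\frac{\seq{A,\Gamma}\quad\seq{B,\Gamma}}{\seq{A\oplus B,\Gamma}}\,(\oplus)\\[3pt]
\frac{\seq{A_i,\Gamma}}{\seq{A_1\with A_2,\Gamma}}\,(\with)\qquad
\frac{\seq{\Gamma}}{\seq{1,\Gamma}}\,(1)\qquad
\frac{}{\seq{\bot}}\,(\bot)\qquad
\frac{}{\seq{0,\Gamma}}\,(0)
\end{gather*}
Subscripts indicate the addition of exchange, weakening or contraction:
\[
\frac{\seq{A,B,\Gamma}}{\seq{B,A,\Gamma}}\,(e)\qquad
\frac{\seq{\Gamma}}{\seq{A,\Gamma}}\,(w)\qquad
\frac{\seq{A,A,\Gamma}}{\seq{A,\Gamma}}\,(c).
\]
Throughout the paper, $\K$ denotes one of $\Cy_w$, $\Cy_c$, $\Cy_{ew}$ and $\Cy_{ec}$.
\end{defi}

The calculus $\Cy$ is the multiplicative-additive part of cyclic linear logic \cite{Ye}, and $\Cy_e$ is $\mathbf{MALL}$. We also read formulas classically, with $\otimes,\with$ as conjunction, $\parr,\oplus$ as disjunction, $1,\top$ as true and $\bot,0$ as false. The words ``satisfiable'' and ``entails'' always refer to this reading. If $\seq{\Gamma}$ is provable in $\K$, then $\Gamma$ is unsatisfiable.

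We write $\FL$ for the usual single-conclusion sequent calculus for $\otimes,\bs,/,\oplus,\with,1$ and a falsity constant $f$, with cut and no other structural rules \cite{GJKO,Ja}. An empty succedent is read as $f$. If $f$ is interpreted as any constant, each rule of $\FL$ is derivable in $\Cy$ in a bounded number of steps.

\begin{defi}
Let $\mathbf L$ extend $\FL$ by finitely many axiom schemes, and possibly by constants. We say that $\mathbf L$ is \emph{below} $\K$ if $f$ and the added constants can be interpreted as constants of $\Cy$ so that the axioms become provable in $\K$.
\end{defi}

\begin{exa}\label{exlogics}
The basic substructural logics are the logics $\FL_S$ for $S\subseteq\{e,i,o,c\}$, together with the involutive logics $\mathbf{CFL}_S$ for $e\in S$. Here $i$ and $o$ are left and right weakening, and $w$ stands for both.

Interpret $f$ as $0$. Then $\FL_S$ is below $\Cy_w$ if $S\subseteq\{i,o\}$, and below $\Cy_c$ if $S\subseteq\{o,c\}$. After adding $e$, these logics are below $\Cy_{ew}$ and $\Cy_{ec}$ respectively.

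Interpret $f$ as $\bot$. Then $\mathbf{CFL}_e$ and $\mathbf{CFL}_{ew}$ are below $\Cy_{ew}$, and $\mathbf{CFL}_{ec}$, which is the relevant logic $\mathbf R$ without distribution, is below $\Cy_{ec}$. The same holds with the additive constants.

The only basic logics left are minimal, intuitionistic and classical logic.
\end{exa}

\subsection{Frege systems and extended Frege systems}

A \emph{proof} is a sequence of sequents, called \emph{lines}, each following from earlier ones by a rule. A line may be used any number of times. The \emph{size} of a proof is the sum of the sizes of the formulas in its lines.

As usual, the rules of a Frege system are required to be derivable in the logic. Such systems are polynomially equivalent to the sequent calculus with cut (\cite[Section~6]{Ja}, \cite[Lemma~1]{ATJ}). So by an \emph{$\mathbf L$-Frege proof} we mean a proof in the sequent calculus $\mathbf L$. If $\mathbf L$ is below $\K$, such a proof becomes a $\K$-proof with a linear increase in size.

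An \emph{extended Frege proof} may in addition introduce pairs of initial sequents $q\To A$ and $A\To q$. The atom $q$ must not occur in $A$, in earlier lines or in the last line.

The \emph{shared size} of a proof is the number of its distinct subformulas plus the sum of the lengths of its lines, where each formula counts as one item.

\begin{lem}\label{share}
If a sequent of size $n$ has an $\FL$-proof of shared size $m$, then it has an extended Frege proof in $\FL$ of size polynomial in $m+n$.
\end{lem}

\begin{proof}
Put $q_A:=A$ for atoms and constants. For each distinct compound subformula $A\circ B$, introduce an atom $q_{A\circ B}$ abbreviating $q_A\circ q_B$. Replace each formula $A$ in each line by $q_A$. An inference is then simulated by the same rule and at most one cut. Finally, derive $q_A\To A$ and $A\To q_A$ by induction for the subformulas $A$ of the last line, and cut.
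\end{proof}

\subsection{Monotone circuits and monotone formulas}

Monotone circuits and formulas have binary gates $\wedge$ and $\vee$. The size of a monotone formula is its number of leaves. We use the following two results.

\begin{prop}[G\"o\"os and Pitassi \cite{GP}]\label{factgp}
There are Boolean functions of $n$ variables, for infinitely many $n$, that have monotone circuits of polynomial size and need monotone formulas of size $2^{\Omega(\sqrt n)}$.
\end{prop}

This improves a theorem of Raz and McKenzie \cite{RM}. It is stated in \cite[Corollary~6]{GP} as a depth bound $\Omega(\sqrt n)$. The size bound follows because a monotone formula of size $s$ has a monotone equivalent of depth $O(\log s)$ \cite{We}.

\begin{prop}[Valiant \cite{Va}]\label{factval}
The majority of $k$ bits has a monotone formula of size $O(k^{5.3})$.
\end{prop}

\section{Constructing grammars from proofs}\label{secgram}

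In this section, ``provable'' means provable in $\K$.

\subsection{Word systems and their sequents}

A \emph{clause} is an atom, or a formula $p\bs H$ or $H/p$ where $p$ is an atom and $H$ is a clause. The atom from which the construction starts is the \emph{head} of the clause, and the others are its \emph{premises}. Read classically, a clause is a definite Horn clause.

\begin{defi}\label{defword}
A \emph{word system} consists of:
\begin{itemize}
\item a finite interval $P$ of integers, called \emph{positions};
\item pairwise disjoint, finite, nonempty sets $\Sigma_i$ ($i\in P$) of \emph{letters}, where a letter is a $\with$-conjunction of one or more clauses;
\item a nonempty set of \emph{conflicts}, which are pairs of letters at different positions;
\item a nonempty finite set of atoms, called \emph{goals}.
\end{itemize}
A \emph{word} is a sequence $\omega=(\omega_i)_{i\in P}$ with $\omega_i\in\Sigma_i$. It is \emph{good} if it contains no conflict. We require the following.
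\begin{enumerate}
\item[(i)] Each letter has among its clauses an atom, its \emph{name}, which is not the head of a clause of any other letter.
\item[(ii)] Each atom $p$ has a \emph{degree} $d(p)\subseteq P$, and goals have degree $P$. In each clause of a letter in $\Sigma_i$, the degree of the head is the disjoint union of $\{i\}$ and the degrees of the premises. Atoms that do not occur in the system have degree $\emptyset$.
\item[(iii)] Every word that entails some goal is good.
\end{enumerate}
Let $X_i:=\bigoplus\Sigma_i$, and let $\alpha$ be the $\with$-conjunction of the goals. For each conflict, take $\bigotimes_{i\in P}X_i$ and replace the two corresponding factors by the two conflicting letters. Let $\beta$ be the $\oplus$-disjunction of these products. The \emph{sequent of the system} is
\[
(X_i)_{i\in P}\To\alpha\oplus\beta .
\]
\end{defi}

Fix a word system, and put $\Pinf:=P\cup\{\infty\}$. When a goal $g$ has been chosen, we regard $g^\perp$ as the only letter at position $\infty$, and put $\omega_\infty:=g^\perp$ for every word $\omega$.

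\begin{lem}\label{classical}\hfill
\begin{enumerate}
\item A set of letters that misses some position of $\Pinf$ is satisfiable.
\item Let $\Theta$ be a set of letters with positions in $I\subseteq P$. If $\Theta$ entails an atom $p$, then $d(p)\subseteq I$. If $\Theta$ and $p$ together entail a goal, then $I\cup d(p)=P$.
\item A good word does not entail $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
For $I\subseteq P$, let $v_I$ be the valuation that makes $p$ true iff $d(p)\subseteq I$. By (ii), it satisfies all letters with positions in $I$. For (1), use $v_P$ if $\infty$ is missed, and $v_{P\setminus\{i\}}$ if $i\in P$ is missed. For (2), use $v_I$ and $v_{I\cup d(p)}$.

For (3), make false exactly the names of the letters that are not in the word. By (i), the letters of the word are true. Each disjunct of $\beta$ contains a letter that is not in the word, so it is false.
\end{proof}

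To handle contraction, we extend degrees to all formulas. A degree is now a subset of $\Pinf$ or one of two symbols $\lo,\hi$. The symbol $\lo$ is least, $\hi$ is greatest, and distinct sets are incomparable. Negation complements sets and swaps $\lo$ with $\hi$. The product $xy$ is $\lo$ if a factor is $\lo$, is $x\cup y$ if $x$ and $y$ are disjoint sets, and is $\hi$ otherwise. We put
\begin{gather*}
d(1):=\emptyset,\qquad d(0):=\lo,\qquad d(A^\perp):=d(A)^\perp,\\
d(A\otimes B):=d(A)\,d(B),\qquad d(A\oplus B):=d(A)\vee d(B).
\end{gather*}
If $d(H)$ is a set containing $d(p)$, then $p\bs H$ and $H/p$ have degree $d(H)\setminus d(p)$. Hence every letter at position $i$ has degree $\{i\}$, and so does $X_i$. The formulas $\alpha$, $\beta$ and $\alpha\oplus\beta$ have degree $P$.

\begin{lem}\label{degree}
Suppose that $\K$ is $\Cy_c$ or $\Cy_{ec}$.
\begin{enumerate}
\item In a provable sequent, either some formula has degree $\lo$, or the degrees of its formulas are pairwise disjoint sets with union $\Pinf$.
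\item Let $w$ be a sequence of letters such that $w\To A$ is provable. Then $d(A)\ne\lo$. If $d(A)$ is a set, then $w$ consists of exactly one letter at each position of $d(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
The degrees form a lattice and a commutative monoid. The product is monotone, and negation reverses the order. Moreover, $xy\le\Pinf$ iff $y\le x^\perp$, and always $x\le xx$. By these facts, every rule of $\Cy_{ec}$ preserves the property that the product of the degrees in a sequent is at most $\Pinf$. This property is (1). For (2), apply (1) to $\seq{w,A^\perp}$.
\end{proof}

We call $A$ \emph{singular} if $\K$ has contraction and $d(A)\in\{\lo,\hi\}$. When $\K$ has weakening, no formula is singular.

\subsection{Grammars and realizers}

In this subsection we fix a $\K$-proof $\pi$, and a set $\Theta$ of letters that misses some position of $\Pinf$. A \emph{string} is a finite sequence of elements of $\Theta$, taken up to order if $\K$ has exchange. The empty string is $\varepsilon$.

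Let $\mathcal F$ consist of the subformulas of $\pi$ and their negations. The \emph{auxiliary sequents} are the provable sequents
\[
A,B\To A\otimes B\quad(A\otimes B\in\mathcal F),\qquad A_i\To A_1\oplus A_2\quad(A_1\oplus A_2\in\mathcal F,\ i=1,2).
\]
A \emph{production} is a rotation of a line of $\pi$ or of an auxiliary sequent, written in the form $A_1,\dots,A_k\To B$.

\begin{defi}
The sets of strings $G(A)$, for $A\in\mathcal F$, are the least sets such that:
\begin{enumerate}
\item[(G1)] $E\in G(E)$ for $E\in\Theta\cap\mathcal F$;
\item[(G2)] $G(A_1)\cdots G(A_k)\subseteq G(B)$ for each production $A_1,\dots,A_k\To B$;
\item[(G3)] if $\K$ has weakening, $G(A)$ is closed under inserting letters of $\Theta$.
\end{enumerate}
\end{defi}

By induction on this definition, $w\To A$ is provable whenever $w\in G(A)$. We want to know that a string generated by $A\oplus B$ or $A\otimes B$ comes from strings generated by $A$ and $B$. Realizers have this property by definition.

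\begin{defi}
The set $\rlz A$ of \emph{realizers} of $A\in\mathcal F$ is defined by induction on $|A|$. If $A$ is a literal, a constant or singular, then $\rlz A:=G(A)$. Otherwise,
\begin{align*}
\rlz{A\otimes B}&:=\rlz A\,\rlz B,\\
\rlz{A\oplus B}&:=\rlz A\cup\rlz B,\\
\rlz{A\with B}&:=G(A\with B)\cap\rlz A\cap\rlz B,\\
\rlz{A\parr B}&:=\{w\in G(A\parr B)\mid \rlz{A^\perp}\,w\subseteq\rlz B\text{ and }w\,\rlz{B^\perp}\subseteq\rlz A\}.
\end{align*}
For $\Gamma=A_1,\dots,A_k$ we put $\rlz\Gamma:=\rlz{A_1}\cdots\rlz{A_k}$.
\end{defi}

\begin{lem}\label{basic}
We have $\rlz A\subseteq G(A)$. If $\K$ has weakening, $\rlz A$ is closed under inserting letters of $\Theta$. Each letter $E\in\Theta\cap\mathcal F$ satisfies $E\in\rlz E$.
\end{lem}

\begin{proof}
The first two claims follow by induction on $|A|$, using the auxiliary sequents and (G3). For the third, we show by induction that $G(H)=\rlz H$ whenever $H$ is built from literals by $\with$ and $\parr$. We may assume that $H$ is compound and not singular. If $H=H_1\with H_2$, the auxiliary sequents of $H^\perp$ give $G(H)\subseteq G(H_i)=\rlz{H_i}$. If $H=H_1\parr H_2$, the auxiliary sequent of $H^\perp$ gives
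\[
\rlz{H_1^\perp}\,G(H)\subseteq G(H_2)=\rlz{H_2},\qquad G(H)\,\rlz{H_2^\perp}\subseteq G(H_1)=\rlz{H_1}.
\]
In both cases $G(H)\subseteq\rlz H$.
\end{proof}

\begin{prop}\label{sound}
If $\Pi\To C$ is a rotation of a line of $\pi$, then $\rlz\Pi\subseteq\rlz C$.
\end{prop}

\begin{proof}
We use induction along $\pi$. Call the chosen occurrence of $C^\perp$ the \emph{output}, and the other formulas of the line the \emph{inputs}. By (G2) and Lemma~\ref{basic}, we always have $\rlz\Pi\subseteq G(C)$. This settles the claim when $C$ is a literal, a constant or singular.

Suppose that the line contains a singular formula. By Lemma~\ref{degree}, it contains a formula of degree $\lo$, and this formula has no realizers. If it is an input, then $\rlz\Pi=\emptyset$. If it is the output, then $C$ is singular. So we may assume that no formula of the line is singular. We go through the rules, using the induction hypothesis for all rotations of the premises.

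\begin{itemize}
\item The rules $(\mathrm{id})$, $(\mathrm{rot})$, $(e)$ and $(\bot)$ are immediate. For $(0)$, either $C=\top$ or $0$ is an input. We have $G(0)=\emptyset$, since $\Theta$ is satisfiable.

\item $(\mathrm{cut})$. If the output is in $\Delta$, use $\rlz\Gamma\subseteq\rlz A$ and the second premise. If it is in $\Gamma$, use $\rlz\Delta\subseteq\rlz{A^\perp}$ and the first premise.

\item $(\otimes)$. If $A\otimes B$ is an input, the claim is that of the premise. If it is the output, the premise gives $\rlz B\,\rlz\Gamma\subseteq\rlz{A^\perp}$ and $\rlz\Gamma\,\rlz A\subseteq\rlz{B^\perp}$. Hence $\rlz\Gamma\subseteq\rlz{B^\perp\parr A^\perp}$.

\item $(\parr)$. The premises give $\rlz\Gamma\subseteq\rlz{A^\perp}$ and $\rlz\Delta\subseteq\rlz{B^\perp}$. If $A\parr B$ is the output, we get $\rlz\Delta\,\rlz\Gamma\subseteq\rlz{B^\perp\otimes A^\perp}$. If the output is in $\Delta$, use $\rlz\Gamma\,\rlz{A\parr B}\subseteq\rlz B$ and the second premise. If it is in $\Gamma$, use $\rlz{A\parr B}\,\rlz\Delta\subseteq\rlz A$ and the first premise.

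\item $(\oplus)$. If $A\oplus B$ is an input, each of its realizers is handled by one of the premises. If it is the output, the premises give $\rlz\Gamma\subseteq\rlz{A^\perp}\cap\rlz{B^\perp}$.

\item $(\with)$. If $A_1\with A_2$ is an input, use $\rlz{A_1\with A_2}\subseteq\rlz{A_i}$. If it is the output, then $\rlz\Gamma\subseteq\rlz{A_i^\perp}\subseteq\rlz{A_1^\perp\oplus A_2^\perp}$.

\item $(w)$ and $(1)$. Since $\seq\Gamma$ is provable and $\Theta$ is satisfiable, $\rlz\Gamma=\emptyset$. This covers the case where the new formula is the output. Suppose that it is an input. If $\K$ has weakening, use the premise and closure under insertion. Otherwise the new formula is $1$, and $\rlz1\subseteq\{\varepsilon\}$ by Lemma~\ref{degree}(2).

\item $(c)$. Apply Lemma~\ref{degree}(1) to the premise $\seq{A,A,\Gamma}$. We get that $d(A)=\emptyset$ and that the degrees in $\Gamma$ cover $\Pinf$. If $A$ is an input, then $\rlz A\subseteq\{\varepsilon\}$, so $\rlz A\subseteq\rlz A\,\rlz A$ and the premise applies. If $A$ is the output, a string in $\rlz\Gamma$ would have a letter at every position. Since $\Theta$ misses a position, $\rlz\Gamma=\emptyset$. \qedhere
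\end{itemize}
\end{proof}

\subsection{Formulas and splittings}

Arrange $\Pinf$ in a cycle, with $\infty$ between the last and the first element of $P$. If $\K$ has exchange, a \emph{region} is any subset of $\Pinf$. Otherwise a region is an arc of the cycle.

Let $W\ne\Pinf$ be a region. We write $\overline W$ for its complement, and $\omega_W$ for the sequence of the letters $\omega_i$ with $i\in W$. This sequence is read along the arc, or up to order if $\K$ has exchange. We write $W=W_1W_2$ if $W$ is the disjoint union of the regions $W_1,W_2$ and $\omega_W=\omega_{W_1}\omega_{W_2}$.

\begin{defi}
Fix a goal $g$. A region $W\ne\emptyset,\Pinf$ \emph{splits} a good word $\omega$ \emph{along} a formula $A$ if both
\[
\omega_W\To A\qquad\text{and}\qquad\omega_{\overline W}\To A^\perp
\]
are provable. Equivalently, $\overline W$ splits $\omega$ along $A^\perp$.
\end{defi}

The goal is fixed in the next two lemmas. The first says that a formula determines the region that splits along it, and that the two sides can be recombined freely.

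\begin{lem}\label{rigid}
Suppose that $W$ splits $\omega$ and $W'$ splits $\omega'$ along the same formula. Then $W=W'$, and the word that agrees with $\omega$ on $W$ and with $\omega'$ elsewhere is good.
\end{lem}

\begin{proof}
By cut, $\seq{\omega_W,\omega'_{\overline{W'}}}$ is provable. By Lemma~\ref{classical}(1), it misses no position, so $W'\subseteq W$. By symmetry, $W=W'$. The combined word then entails $g$, so it is good by (iii).
\end{proof}

\begin{lem}\label{descent}
Suppose that $W$ splits $\omega$ along $A$.
\begin{enumerate}
\item $A$ is not a constant. If $A$ is an atom, then $W=d(A)\subseteq P$.
\item If $A=A_1\oplus A_2$, then $\omega_W\To A_i$ is provable for some $i$. For each such $i$, the region $W$ splits $\omega$ along $A_i$.
\item If $A=A_1\otimes A_2$, there is a decomposition $W=W_1W_2$ with the following property. Every word that $W$ splits along $A$ is split by each nonempty $W_i$ along $A_i$.
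\end{enumerate}
\end{lem}

\begin{proof}
(1) If $A$ were a constant, one of $\omega_W$ and $\omega_{\overline W}$ would be unsatisfiable, contrary to Lemma~\ref{classical}(1). Let $A$ be an atom. The sequence $\omega_{\overline W},A$ is not satisfied when all atoms are true, so $\infty\in\overline W$. Thus $\omega_W$ entails $A$, and $A$ together with the letters at $P\setminus W$ entails $g$. Lemma~\ref{classical}(2) gives $d(A)\subseteq W\subseteq d(A)$.

For (2) and (3), note that $A$ is not singular, by Lemma~\ref{degree}(2) applied to $A$ and to $A^\perp$. Apply Proposition~\ref{sound} to any proof of $\omega_W\To A$, with $\Theta:=\{\omega_i\mid i\in W\}$. By Lemma~\ref{basic}, we get $\omega_W\in\rlz A$.

(2) Here $\omega_W\in\rlz{A_i}$ for some $i$, so $\omega_W\To A_i$ is provable. For both $i$, the sequent $\omega_{\overline W}\To A_i^\perp$ follows by a cut with $A^\perp\To A_i^\perp$.

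(3) Here $W=W_1W_2$ with $\omega_{W_i}\To A_i$ provable for $i=1,2$. A cut with $A_1,A_2\To A$ shows that $\seq{A_1,A_2,\omega_{\overline W}}$ is provable. Cutting $A_2$ gives $\seq{A_1,\omega_{W_2},\omega_{\overline W}}$. So $W_1$, if nonempty, splits $\omega$ along $A_1$. The same holds for $W_2$ and $A_2$.

Suppose that another word $\omega'$ gives $W=W_1'W_2'$ in this way. Then $\seq{\omega_{W_1},\omega'_{W_2'},\omega_{\overline W}}$ is provable, so it misses no position, and $W_1'\subseteq W_1$. By symmetry the two decompositions coincide.
\end{proof}

\begin{prop}\label{tree}
Suppose that the sequent of the word system has a $\K$-proof of size $s$. Then there is a set $\Phi$ of at most $7s^2$ formulas, each of size at most $2s$, with the following property. For each good word $\omega$ there is a binary tree of nonempty regions such that:
\begin{enumerate}
\item the root is $P$, the leaves are the singletons, and each inner node $W$ has children $W_1,W_2$ with $W=W_1W_2$;
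\item for each node $W$ there is $A\in\Phi$ such that, for every goal, $W$ splits $\omega$ along $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi$ be the proof. Let $\Phi$ consist of the formulas $A_i\otimes\dots\otimes A_j$, where $A_1,\dots,A_k\To B$ is a production and $1\le i\le j\le k$. Each comes from a proper cyclic segment of a line or of an auxiliary sequent, and has size at most $2s$. The lines have at most $s^2$ such segments in total. The auxiliary sequents have at most $6$ for each subformula of $\pi$. So $|\Phi|\le7s^2$.

Let $\omega$ be good, and put $\Theta:=\{\omega_i\mid i\in P\}$. We have $\omega_i\in\rlz{\omega_i}\subseteq\rlz{X_i}$, so Proposition~\ref{sound} gives
\[
\omega\in\rlz{\alpha\oplus\beta}=\rlz\alpha\cup\rlz\beta\subseteq G(\alpha)\cup G(\beta).
\]
By Lemma~\ref{classical}(3), $\omega\in G(\alpha)$. Take a derivation of this fact and omit its insertions (G3). The result derives a subsequence of $\omega$ that entails the goals. By Lemma~\ref{classical}(2), this subsequence is all of $\omega$. So $\omega$ has a parse tree that uses only (G1) and (G2).

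Consider a node of the parse tree, with production $A_1,\dots,A_k\To B$, whose children yield $w_1,\dots,w_k$. Let $A=A_i\otimes\dots\otimes A_j$ and $w=w_i\cdots w_j$, and write $\omega=uwv$. Then $w\To A$ is provable. Cutting together the productions outside the subtrees of $A_i,\dots,A_j$ proves $u,A_i,\dots,A_j,v\To\alpha$. Hence $u,A,v\To g$ is provable for every goal $g$. So the positions of $w$, if $w\ne\varepsilon$, split $\omega$ along $A$.

Now bracket the children of each node to the left, delete the nodes with empty yield, and contract the unary nodes. This gives the required binary tree.
\end{proof}

\section{Separation of Frege and extended Frege systems}\label{secsep}

\subsection{Palindromes and logics without exchange}

Let $C$ be a monotone circuit with inputs $z_1,\dots,z_n$ and gates $\gamma_1,\dots,\gamma_r$. We assume that $\gamma_1$ is the output, and that each gate precedes those of its children that are gates. The children of $\gamma_k$ are written $\gamma_k^0,\gamma_k^1$. Let $Q$ be the set of all inputs and gates.

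For a bit $b$, we define relations $D_k^b$ (a step down) and $U_k^b$ (a step up) on $Q$. Both contain $(v,v)$ for all $v\ne\gamma_k$. Their other pairs are as follows.
\begin{itemize}
\item $D_k^b$ contains $(\gamma_k,\gamma_k^b)$, and also $(\gamma_k,\gamma_k^{1-b})$ if $\gamma_k$ is an $\wedge$-gate.
\item $U_k^b$ contains $(\gamma_k^b,\gamma_k)$, and also $(\gamma_k^{1-b},\gamma_k)$ if $\gamma_k$ is an $\vee$-gate.
\end{itemize}
For $\xi\in\{0,1\}^r$, let $D(\xi)$ be the set of nodes reachable from $\gamma_1$ through $D_1^{\xi_1},\dots,D_r^{\xi_r}$, in this order. For $\eta\in\{0,1\}^r$, let $U(\eta)$ be the set of nodes from which $\gamma_1$ is reachable through $U_r^{\eta_1},\dots,U_1^{\eta_r}$. By the ordering of the gates, both are sets of inputs.

A monotone formula in $z_1,\dots,z_n$ \emph{accepts} $\xi$ if it is true when exactly the inputs in $D(\xi)$ are true. It \emph{rejects} $\eta$ if it is false when exactly the inputs in $U(\eta)$ are false.

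\begin{lem}\label{computes}
A monotone formula that accepts every $\xi$ and rejects every $\eta$ is equivalent to $C$.
\end{lem}

\begin{proof}
Suppose that $C$ is true under an assignment. Choose $\xi$ so that it selects a true child of each true $\vee$-gate. All inputs in $D(\xi)$ are then true, so the formula is true by monotonicity. If $C$ is false, choose $\eta$ so that it selects a false child of each false $\wedge$-gate. All inputs in $U(\eta)$ are then false, and so is the formula.
\end{proof}

We run $n$ independent copies of this walk down and up the circuit. Put $Z:=nr$, and call the numbers $l=1,\dots,2Z$ \emph{levels}. For $j\in[n]:=\{1,\dots,n\}$, the move of the $j$-th copy at level $l$ is
\[
M_l^{j,b}:=\begin{cases}
D_k^b&\text{if }l=(j-1)r+k\text{ with }k\in[r],\\
U_{r+1-k}^b&\text{if }l=Z+(j-1)r+k\text{ with }k\in[r],\\
\text{the identity}&\text{otherwise.}
\end{cases}
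\]

\begin{defi}
The word system of $C$ has positions $P=[-2Z,2Z]$ and atoms $a_l^b$, $e_l^b$ and $t_l^j(v)$. Its letters are given by $\Sigma_0=\{O\}$, $\Sigma_{-l}=\{a_l^0,a_l^1\}$ and $\Sigma_l=\{R_l^0,R_l^1\}$, where
\[
O:=\bigwith_{j\in[n]}t_0^j(\gamma_1),\qquad
R_l^b:=e_l^b\with\bigwith_{j\in[n]}\ \bigwith_{(v,v')\in M_l^{j,b}}t_{l-1}^j(v)\bs\bigl(a_l^b\bs t_l^j(v')\bigr).
\]
The conflicts are the pairs $(a_l^b,R_l^{1-b})$. The goals are $g_j:=t_{2Z}^j(\gamma_1)$ for $j\in[n]$. We write $\mathrm{Pal}_C$ for the sequent of this system.
\end{defi}

The names are $t_0^1(\gamma_1)$, $a_l^b$ and $e_l^b$. The atoms $a_l^b$, $e_l^b$ and $t_l^j(v)$ have degrees $\{-l\}$, $\{l\}$ and $[-l,l]$. A Horn derivation of a goal needs a matching pair $a_l^b,R_l^b$ at every level. So the conditions of Definition~\ref{defword} hold.

A good word is a palindrome, given by one bit for each level. We identify it with a pair $(x,y)$, where $x=x^1\cdots x^n$ lists the bits at the levels up to $Z$, $y=y^1\cdots y^n$ lists the other bits, and $x^j,y^j\in\{0,1\}^r$.

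\begin{prop}\label{upper1}
The sequent $\mathrm{Pal}_C$ has an extended Frege proof in $\FL$ of size polynomial in $n+r$.
\end{prop}

\begin{proof}
The sequent has polynomial size, so by Lemma~\ref{share} it suffices to give a proof of polynomial shared size. Put
\[
Y_0:=O,\qquad Y_l:=(a_l^0\otimes Y_{l-1}\otimes R_l^0)\oplus(a_l^1\otimes Y_{l-1}\otimes R_l^1).
\]

First we prove $Y_{2Z}\To g_j$ for a fixed $j$, which we omit from the atoms. Let $\circ_k$ be $\with$ if $\gamma_k$ is an $\wedge$-gate, and $\oplus$ otherwise. Regard the nodes as variables. Put $C_0:=\gamma_1$, and obtain $C_k$ from $C_{k-1}$ by substituting $\gamma_k^0\circ_k\gamma_k^1$ for $\gamma_k$. Each $C_k$ has $O(r)$ distinct subformulas. Write $C_k[t_l]$ for the result of replacing each variable $v$ by $t_l(v)$.

The additive rules derive
\begin{equation}\label{lift}
\frac{a,B_1,R\To B_1'\qquad a,B_2,R\To B_2'}{a,\ B_1\circ B_2,\ R\To B_1'\circ B_2'}\qquad(\circ\in\{\with,\oplus\}).
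\end{equation}
Put $a=a_l^b$ and $R=R_l^b$. The clauses of $R$ give $a,t_{l-1}(v),R\To t_l(v')$ for all $(v,v')\in M_l^{j,b}$. For either kind of gate and either bit, we obtain
\begin{align*}
a,\ t_{l-1}(\gamma_k),\ R&\To t_l(\gamma_k^0)\circ_kt_l(\gamma_k^1)&&\text{if the move is }D_k^b,\\
a,\ t_{l-1}(\gamma_k^0)\circ_kt_{l-1}(\gamma_k^1),\ R&\To t_l(\gamma_k)&&\text{if the move is }U_k^b.
\end{align*}
Now apply \eqref{lift} once for each distinct compound subformula of $C_{k-1}$. In the two cases we get, respectively,
\[
a,C_{k-1}[t_{l-1}],R\To C_k[t_l]\qquad\text{and}\qquad a,C_k[t_{l-1}],R\To C_{k-1}[t_l].
\]
For an identity move we get $a,C_k[t_{l-1}],R\To C_k[t_l]$ in the same way. By induction on $l$ we obtain $Y_l\To C_{k(l)}[t_l]$, where $k(l)$ rises from $0$ to $r$ during the steps down and returns to $0$ during the steps up. Hence $Y_{2Z}\To g_j$. Doing this for each $j$ gives $Y_{2Z}\To\alpha$.

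Next, induction on $l$ gives $Y_l\To X_{-l}\otimes\dots\otimes X_l$. Finally, we prove
\[
X_{-2Z},\dots,X_{-l-1},\ Y_l,\ X_{l+1},\dots,X_{2Z}\To\alpha\oplus\beta
\]
by downward induction on $l$. The case $l=2Z$ follows from $Y_{2Z}\To\alpha$. To pass from $l$ to $l-1$, decompose $X_{-l}$ and $X_l$. This leaves four sequents, with middle part $a_l^b,Y_{l-1},R_l^{b'}$. If $b=b'$, this part yields $Y_l$. If $b\ne b'$, the antecedent yields a disjunct of $\beta$. The case $l=0$ is $\mathrm{Pal}_C$. The whole proof has polynomial shared size.
\end{proof}

In the rest of this subsection, $\K$ is $\Cy_w$ or $\Cy_c$. Lemma~\ref{rigid} has the following consequence.
\begin{quote}
$(*)$ If a region contains exactly one of $-l$ and $l$, then all words that it splits along a given formula have the same bit at level $l$.
\end{quote}
For an interval $W=[-\lambda,\rho]\subseteq P$ containing $0$, put
\[
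\Lambda(W):=\{\,l\mid\min(\lambda,\rho,Z)<l\le\max(\lambda,\rho,Z)\,\}.
\]
Once the bits at the levels in $\Lambda(W)$ are fixed, $\omega_W$ depends only on $x$, and $\omega_{\overline W}$ depends only on $y$.

\begin{lem}\label{extract}
Fix the goal $g_j$, and let $W\subseteq P$ be an interval containing $0$. Let $S\times T$ be a nonempty set of good words that all have the same bits on $\Lambda(W)$, and that are all split by $W$ along $A$. Then there is a monotone formula of size at most $n|A|$ that accepts $x^j$ for all $x\in S$ and rejects $y^j$ for all $y\in T$.
\end{lem}

\begin{proof}
We use induction on $A$. By Lemma~\ref{descent}(1), $A$ is not a constant. It is not a negated atom either, since $\infty\in\overline W$.

\emph{Atoms.} Here $d(A)=W$ contains $0$, so $A=t_l^{j'}(v)$ and $W=[-l,l]$. Take any word in $S\times T$. Its letters at $P\setminus W$ entail $g_j$ together with $A$, but not without $A$. Hence $j'=j$, and $\gamma_1$ is reachable from $v$ through the moves of the $j$-th copy at the levels above $l$. Since $\omega_W$ entails $A$, the node $v$ is reachable from $\gamma_1$ through the moves at the levels up to $l$.

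Suppose that $l\le Z$. Let $I$ be the set of nodes reachable from $v$ through the levels $l+1,\dots,Z$. These levels form $\Lambda(W)$, so $I$ does not depend on the word. It is contained in $D(x^j)$ and it meets $U(y^j)$. So we can take $\bigwedge I$.

Suppose that $l>Z$. Let $I$ be the set of nodes from which $v$ is reachable through the levels $Z+1,\dots,l$. Again $I$ does not depend on the word. It is contained in $U(y^j)$ and it meets $D(x^j)$. So we can take $\bigvee I$.

\emph{Additives.} Let $A=A_1\oplus A_2$. Let $S_i$ be the set of $x\in S$ for which $\omega_W\To A_i$ is provable. By Lemma~\ref{descent}(2), $S=S_1\cup S_2$, and $W$ splits the words in $S_i\times T$ along $A_i$. Take the disjunction of the formulas given by the induction hypothesis for the nonempty $S_i$. If $A=A_1\with A_2$, apply Lemma~\ref{descent}(2) to $\overline W$ and $A^\perp$. It gives $T=T_1\cup T_2$ in the same way, and we take the conjunction.

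\emph{Multiplicatives.} Put $V:=W$ if $A=A_1\otimes A_2$, and $V:=\overline W$ if $A=A_1\parr A_2$. Then $V$ splits our words along a tensor product. Lemma~\ref{descent}(3) cuts $V$ into two arcs, which are the same for all our words. The region $V$ contains exactly one of $0$ and $\infty$. Let $V'$ be the arc that contains this point, and $V''$ the other arc.

The arc $V''$ contains neither $0$ nor $\infty$, so it lies on one side of $0$. If it is nonempty, it splits all our words along one formula. By $(*)$, they have the same bits at the levels $|i|$ for $i\in V''$.

Put $W':=V'$ in the first case and $W':=\overline{V'}$ in the second. Then $W'$ is an interval containing $0$, and for one $k\in\{1,2\}$ it splits all our words along $A_k$. It arises from $W$ by moving one endpoint across $V''$, so
\[
\Lambda(W')\subseteq\Lambda(W)\cup\{\,|i|\mid i\in V''\,\}.
\]
The induction hypothesis therefore applies to $S\times T$, $W'$ and $A_k$.
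\end{proof}

Each formula given by this lemma works for only some of the pairs $(\xi,\eta)$. We use the $n$ copies to find one copy in which a majority of the formulas works for each pair.

\begin{prop}\label{lower1}
Suppose that $\mathrm{Pal}_C$ has a proof of size $s$ in $\Cy_w$ or $\Cy_c$. Then either $7s^2\ge2^n$, or $C$ is equivalent to a monotone formula of size $O(ns^{12})$. In particular, $s\ge2^{\Omega(\sqrt n)}$ for the circuits of Proposition~\ref{factgp}.
\end{prop}

\begin{proof}
Take $\Phi$ from Proposition~\ref{tree}. Call an interval $[-\lambda,\rho]\subseteq P$ containing $0$ \emph{central} if $\min(\lambda,\rho)\le Z\le\max(\lambda,\rho)$. For $A\in\Phi$, let $\mathcal G(A)$ be the set of good words that some central interval splits along $A$ for every goal.

The sets $\mathcal G(A)$ cover the good words. Indeed, in the tree of a good word, go up from the leaf $\{0\}$ to the first node $[-\lambda,\rho]$ with $\max(\lambda,\rho)\ge Z$. This node shares an endpoint with its child on the path, so it is central.

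Suppose that $\mathcal G(A)\ne\emptyset$. By Lemma~\ref{rigid}, the central interval $W$ is the same for all its words. For $l\in\Lambda(W)$, exactly one of $-l$ and $l$ lies in $W$. So by $(*)$, the words in $\mathcal G(A)$ have the same bits on $\Lambda(W)$. If $(x,y)$ and $(x',y')$ are in $\mathcal G(A)$, then $(x,y')$ agrees with the first on $W$ and with the second on $\overline W$, so it is in $\mathcal G(A)$ too. Thus $\mathcal G(A)$ is a product set. For each $j$, Lemma~\ref{extract} gives a monotone formula $F_{A,j}$ of size at most $2ns$ that accepts $x^j$ and rejects $y^j$ for all $(x,y)\in\mathcal G(A)$.

Put $\Phi_0:=\{A\in\Phi\mid\mathcal G(A)\ne\emptyset\}$. For $j=1,\dots,n$ in turn, try to choose $x^j,y^j\in\{0,1\}^r$ so that
\[
\Phi_j:=\{A\in\Phi_{j-1}\mid F_{A,j}\text{ accepts }x^j\text{ and rejects }y^j\}
\]
satisfies $|\Phi_j|\le|\Phi_{j-1}|/2$.

Suppose that all $n$ choices succeed. The resulting word $(x,y)$ lies in some $\mathcal G(A)$, and this $A$ lies in $\Phi_n$. Hence $7s^2\ge|\Phi_0|\ge2^n$.

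Suppose that the $j$-th choice fails. Then every $\xi$ is accepted, and every $\eta$ is rejected, by more than half of the formulas $F_{A,j}$ with $A\in\Phi_{j-1}$. By Lemma~\ref{computes}, their majority is equivalent to $C$. By Proposition~\ref{factval}, it has a monotone formula of size $O\bigl((7s^2)^{5.3}\cdot2ns\bigr)=O(ns^{12})$.
\end{proof}

\subsection{Paths and logics with exchange}

With exchange, the matching letters of a palindrome can be brought together, and Lemma~\ref{extract} is no longer available. We use paths instead, and let the different goals read a path in different orders.

Let $N\ge5$. For $m\in[N]$, let $\sigma_m(1),\dots,\sigma_m(N)$ be the list
\[
m,\ m+1,\ m-1,\ m+2,\ m-2,\ \dots
\]
with the numbers outside $[N]$ deleted. Its first $k$ entries form an interval $J_k^m$. Any two distinct $i,i'\in[N]$ are consecutive in $\sigma_m$ for $m=\lfloor(i+i')/2\rfloor$.

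\begin{defi}
The word system of paths has positions $P=[N]$ and goals $g_1,\dots,g_N$. Its other atoms are $e_i(a,b)$ and $t_k^m(a,b)$, for $i,m,a,b\in[N]$ and $1\le k<N$. We let $t_N^m(a,b)$ denote $g_m$.

The letters at position $i$ are $E_i(a,b)$ for $a,b\in[N]$. The clauses of $E_i(a,b)$ are its name $e_i(a,b)$ and, for all $m,k$ with $\sigma_m(k)=i$, the following:
\begin{align*}
&t_1^m(a,b)&&\text{if }i=m,\\
&t_{k-1}^m(h,a)\bs t_k^m(h,b)\quad\text{for all }h\in[N]&&\text{if }i>m,\\
&t_k^m(a,h)/t_{k-1}^m(b,h)\quad\text{for all }h\in[N]&&\text{if }i<m.
\end{align*}
The conflicts are the pairs $\bigl(E_i(a,b),E_{i+1}(a',b')\bigr)$ with $b\ne a'$. We write $\mathrm{Path}_N$ for the sequent of this system.
\end{defi}

The atoms $e_i(a,b)$ and $t_k^m(a,b)$ have degrees $\{i\}$ and $J_k^m$. By induction on $k<N$, a word entails $t_k^m(a,b)$ only if its part on $J_k^m$ has no conflict and has outer labels $a,b$. One more step shows that a word entailing $g_m$ is good. So this is a word system. The good words are the $N^{N+1}$ words
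\[
E_1(a_0,a_1),\ E_2(a_1,a_2),\ \dots,\ E_N(a_{N-1},a_N).
\]

\begin{prop}\label{upper2}
In $\FL$, the sequent $\mathrm{Path}_N$ has an extended Frege proof of size $N^{O(1)}$ and a Frege proof of size $N^{O(\log N)}$.
\end{prop}

\begin{proof}
For $N\times N$ matrices of formulas, put $(A\cdot B)(a,b):=\bigoplus_hA(a,h)\otimes B(h,b)$. Write $A\equiv B$ for the set of sequents saying that corresponding entries imply each other. By the rules for $\otimes$ and $\oplus$, this product respects $\equiv$ and is associative up to $\equiv$. Each use of these facts takes $N^{O(1)}$ lines.

Put $Y_{i,i}:=E_i$. For $i<j$, put $Y_{i,j}:=Y_{i,u}\cdot Y_{u+1,j}$, where $u=\lfloor(i+j)/2\rfloor$. We derive
\begin{equation}\label{assoc}
Y_{i,j}\equiv Y_{i,k}\cdot Y_{k+1,j}\qquad(i\le k<j)
\end{equation}
by induction on $j-i$. The case $k=u$ is the definition. For $k<u$ we have
\[
Y_{i,j}\equiv(Y_{i,k}\cdot Y_{k+1,u})\cdot Y_{u+1,j}\equiv Y_{i,k}\cdot(Y_{k+1,u}\cdot Y_{u+1,j})\equiv Y_{i,k}\cdot Y_{k+1,j},
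\]
and the case $k>u$ is symmetric. From \eqref{assoc} we also get $Y_{i,j}(a,b)\To X_i\otimes\dots\otimes X_j$.

For $J_k^m=[i,j]$, we derive $Y_{i,j}(a,b)\To t_k^m(a,b)$ by induction on $k$. In the induction step, we split off the position $\sigma_m(k)$ by \eqref{assoc} and use the corresponding clause. Taking $k=N$ for all $m$ gives $Y_{1,N}(a,b)\To\alpha$.

Finally, we derive
\[
Y_{1,j}(a,b),X_{j+1},\dots,X_N\To\alpha\oplus\beta
\]
by downward induction on $j$. For $j<N$, decompose $X_{j+1}$ into its letters $E_{j+1}(a',b')$. If $a'=b$, then \eqref{assoc} gives $Y_{1,j+1}(a,b')$, and the induction hypothesis applies. If $a'\ne b$, expose the last letter $E_j(h,b)$ of $Y_{1,j}(a,b)$, using \eqref{assoc} if $j>1$. The antecedent then yields a disjunct of $\beta$. The sequents with $j=1$ give $\mathrm{Path}_N$.

This proof has shared size $N^{O(1)}$, so Lemma~\ref{share} gives the first claim. The definition of $Y_{i,j}$ has depth at most $\lceil\log_2N\rceil$, and each stage multiplies the size of the entries by $O(N)$. So every formula in the proof has size $N^{O(\log N)}$, which gives the second claim.
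\end{proof}

From now on, $\K$ is $\Cy_{ew}$ or $\Cy_{ec}$. We say that $W\subseteq\Pinf$ \emph{separates} two positions if it contains exactly one of them. Let $\crs_m(W)$ be the number of $k<N$ such that $W$ separates $\sigma_m(k)$ and $\sigma_m(k+1)$. Then
\[
\crs_m(\overline W)=\crs_m(W),\qquad\crs_m(W_1\cup W_2)\le\crs_m(W_1)+\crs_m(W_2).
\]

\begin{lem}\label{boundary}
Let $W_0,\dots,W_\ell\subseteq\Pinf$ satisfy $\crs_m(W_0)\ge2N/9$, $\crs_m(W_\ell)\le1$, and $\crs_m(W_{t+1})\ge\crs_m(W_t)/2$ for $t<\ell$. Let $\partial$ be the set of $i\in[N-1]$ such that some $W_t$ separates $i$ and $i+1$. Then $|\partial|\ge\frac14\log_2N-1$.
\end{lem}

\begin{proof}
Cut $[N]$ after each $i\in\partial$, and call the resulting intervals \emph{blocks}. Each $W_t\cap[N]$ is a union of blocks. The \emph{weight} of an unordered pair of distinct blocks is the number of $k$ such that $\sigma_m(k)$ lies in one of them and $\sigma_m(k+1)$ in the other. Thus $\crs_m(W_t)$ is the total weight of the pairs that $W_t$ separates.

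At most $2|\partial|$ pairs have positive weight. To see this, note that $\sigma_m(k)$ and $\sigma_m(k+1)$ are either adjacent or the two endpoints of $J_{k+1}^m$. Adjacent positions give at most $|\partial|$ pairs of distinct blocks. The endpoints start together at $m$ and only move outwards, so they change blocks at most $|\partial|$ times in total. They also give at most $|\partial|$ pairs.

Let $h$ be the largest integer with $4^h\le2N/9$. For $0\le u\le h$, let $V_u$ be the first $W_t$ with $\crs_m(W_t)\le4^u$. The hypotheses give $\crs_m(V_u)>4^u/2$. Hence
\[
\crs_m(V_0)+\dots+\crs_m(V_{u-1})\le\frac{4^u-1}{3}<\crs_m(V_u).
\]
So $V_u$ separates a pair of positive weight that none of $V_0,\dots,V_{u-1}$ separates. Therefore $2|\partial|\ge h+1>\log_4(2N/9)$, and the claim follows.
\end{proof}

\begin{prop}\label{lower2}
Every proof of $\mathrm{Path}_N$ in $\Cy_{ew}$ or $\Cy_{ec}$ has size at least $N^{\frac1{12}\log_2N-O(1)}$.
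\end{prop}

\begin{proof}
Let the proof have size $s$, and take $\Phi$ from Proposition~\ref{tree}. To each good word $\omega$ we assign a formula in $\Phi$, a goal, and a leaf of the formula.

In the tree of $\omega$, go down from the root, always to a larger child, until the size of the region is at most $2N/3$. We reach a region $W_0$ with $N/3\le|W_0|\le2N/3$. For every goal, it splits $\omega$ along one formula $A_0\in\Phi$. It separates at least $2N^2/9$ pairs of positions in $[N]$, and each pair is consecutive in some $\sigma_m$. So we can choose $m$ with $\crs_m(W_0)\ge2N/9$. Fix the goal $g_m$.

Suppose that $W_t$ splits $\omega$ along a compound formula $A_t$, and that $\crs_m(W_t)>0$. We find an immediate subformula $A_{t+1}$ and a region $W_{t+1}$ that splits $\omega$ along it, with $\crs_m(W_{t+1})\ge\crs_m(W_t)/2$.
\begin{itemize}
\item For $\oplus$, use Lemma~\ref{descent}(2) and keep the region.
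\item For $\otimes$, use Lemma~\ref{descent}(3) and take a part with the larger value of $\crs_m$. This value is positive, so the part is nonempty.
\item For $\with$ and $\parr$, do the same with $\overline{W_t}$ and $A_t^\perp$, and then complement and negate the result.
\end{itemize}

The process ends at a leaf $A_\ell$ of $A_0$. By Lemma~\ref{descent}(1), this leaf is $p$ or $p^\perp$ for an atom $p$, and $W_\ell$ or $\overline{W_\ell}$ equals the nonempty set $d(p)$. The letters of $\omega$ at $P\setminus d(p)$ entail $g_m$ together with $p$, but not without $p$. A clause with a head of the form $t_k^m(a,b)$ has only premises of that form. So $p$ is of that form, $d(p)=J_k^m$, and $\crs_m(W_\ell)\le1$. Lemma~\ref{boundary} now gives a set $\partial$ with at least $\kappa:=\frac14\log_2N-1$ elements.

Suppose that another good word $\omega'$ is assigned the same formula, goal and leaf occurrence. The leaf determines $A_0,\dots,A_\ell$. By Lemma~\ref{rigid}, $\omega'$ has the same regions $W_t$ as $\omega$, and combining the two words along any $W_t$ gives a good word. Hence $\omega$ and $\omega'$ have the same label $a_i$ for each $i\in\partial$.

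So each triple is assigned to at most $N^{N+1-\kappa}$ of the $N^{N+1}$ good words. There are at most $7s^2\cdot N\cdot2s$ triples. Therefore $14Ns^3\ge N^\kappa$.
\end{proof}

Combining Propositions~\ref{upper1}, \ref{lower1}, \ref{upper2} and~\ref{lower2} with Example~\ref{exlogics}, we obtain the separation.

\begin{cor}\label{main}\hfill
\begin{enumerate}
\item Let $\mathbf L$ be below $\Cy_w$ or $\Cy_c$. There are sequents that have extended Frege proofs in $\mathbf L$ of size $n^{O(1)}$ and need $\mathbf L$-Frege proofs of size $2^{\Omega(\sqrt n)}$.
\item Let $\mathbf L$ be below $\Cy_{ew}$ or $\Cy_{ec}$. The sequents $\mathrm{Path}_N$ have extended Frege proofs in $\mathbf L$ of size $N^{O(1)}$, and their shortest $\mathbf L$-Frege proofs have size $N^{\Theta(\log N)}$.
\end{enumerate}
In particular, Frege does not polynomially simulate extended Frege in any basic substructural logic that lacks left weakening or lacks contraction. \qed
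\end{cor}

\section{Related work}\label{secrel}

The closest earlier results are those of Jalali \cite{Ja}, Akbar Tabatabai and Jalali \cite{ATJ}, and Akbar Tabatabai \cite{AT}. Their lower bounds come, through the method of Hrube\v{s} \cite{Hr}, from lower bounds for monotone circuits. The bounds in \cite{Ja} and \cite{AT} already hold for extended Frege. The separations in \cite{ATJ} and \cite{AT} compare calculi that differ in their structural rules or in the presence of cut. In Corollary~\ref{main} the logic is fixed, and the two systems differ only in the use of abbreviations.

Our realizability combines two known ideas. Intersecting with $G(A)$ is a form of Kleene's slash \cite{Kl} in which provability is replaced by closure under the lines of a given proof. Such slashes are used in \cite{FFF,Je09,Je25} to obtain the feasible disjunction property, first proved by Buss and Mints \cite{BM}. Interpreting $A$ and $A^\perp$ separately follows Nelson's constructible falsity \cite{Ne} and Chu's construction \cite{Ba}, which was brought into proof complexity in \cite{ATJ}. In our version the realizers record the order and the multiplicity of the hypotheses. The closure is then a context-free grammar, and the same interpretation gives the descent to subformulas in Lemma~\ref{descent}.

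Pentus \cite{Pe} used interpolation to turn Lambek grammars into context-free grammars. Our grammars are instead read off from a single proof with cuts. Covering a language by product sets, one for each nonterminal, is a standard way to bound the size of a grammar \cite{Fi}.

The two word systems are modelled on known gaps between formulas and circuits. Palindromes give the exponential gap of Nisan \cite{Ni} for non-commutative computation. Iterated matrix products give the gap $N^{\Theta(\log N)}$ of Shamir and Snir \cite{SS} for monotone arithmetic computation. Those bounds concern formulas built from sums and products, whereas a cut formula may also use $\with$, $\parr$ and negation. The additive cases of Lemma~\ref{extract} follow the correspondence of Karchmer and Wigderson \cite{KW} between protocols and formulas.

\section{Conclusion}\label{seccon}

In Section~\ref{secgram}, we showed that a proof of the sequent of a word system parses every good word, and that the resulting splittings pass to subformulas. In Section~\ref{secsep}, we used this to separate Frege from extended Frege for the logics of Table~\ref{tab}. The gap is exponential without exchange and superpolynomial with exchange.

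We leave three problems open. First, we do not know whether the gap with exchange can be exponential. By Proposition~\ref{upper2}, the sequents $\mathrm{Path}_N$ cannot show this.

Second, the method does not cover logics in which $\with$ distributes over $\oplus$, such as the relevant logic $\mathbf R$. A realizer of $A\with(B\oplus C)$ need not lie in $G(A\with B)$ or $G(A\with C)$, so the proof of Proposition~\ref{sound} does not extend to this axiom.

Third, the question remains for intuitionistic and classical logic. We control contraction by Lemma~\ref{degree}, which fails when weakening is also present.

\end{document}
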